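\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Optimal dynamical decoupling of a spin-1 Bose condensate: Beyond the square-root law}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far dynamical decoupling can move the wave vector $k_-$ of the most unstable mode of a spin-1 Bose condensate. A sequence of short period $T$ obeys $k_-T^{1/2}=c$, and with $N$ pulses the periodic, concatenated, and Uhrig sequences all have $c=O(N^{1/2})$. We prove that the optimum over all sequences is of order $N^{3/4}$, with an asymptotic prefactor between $1.68$ and $1.83$. A single sequence asymptotically attains both this optimum and the smallest possible growth rate, which is of order $N^{-1/2}$. An explicit five-pulse sequence already outperforms concatenation in both respects. If the period is arbitrary and only the mean pulse rate $\nu$ is limited, the square-root law $k_-\propto\nu^{1/2}$ improves to a linear law, and no sequence does better.
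\end{abstract}

\maketitle

\section{Introduction}

The sensitivity of a spinor-condensate magnetometer depends on how long the spins stay coherent~\cite{Veng}. Ferromagnetic spin exchange shortens this time, because it amplifies collective modes until domains appear~\cite{Zhang05}. An optical Feshbach resonance can reverse the exchange coefficient $c_2$~\cite{Hamley}, and modulating $c_2$ was proposed as a way to weaken the instability and move it to short wavelengths~\cite{Zhang10}.

Ning, Zhuang, You, and Zhang~\cite{Ning} compared periodic (PDD), concatenated (CDD)~\cite{KL}, and Uhrig (UDD)~\cite{Uhrig} sequences of sign reversals. Their figure of merit was the wave vector $k_-$ of the most unstable mode, which should be as large as possible. They found numerically that $k_-T^{1/2}=c$, where $T$ is the period, and derived this law for PDD in a scalar condensate. Among their five-pulse sequences CDD was the best. The largest attainable $k_-$ remained undetermined.

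It is known that a weak periodic drive opens instability bands whose growth rates are set by its Fourier coefficients~\cite{Rapti,Armaroli,Lellouch}. Shaping these coefficients has recently been used to stabilize shaken lattices~\cite{Cruickshank}, and echo protocols can reverse the growth of selected modes~\cite{Echo}. We know of no earlier optimization of $k_-$ over all pulse sequences.

Here we carry out this optimization, both for a given number $N$ of pulses and for a given pulse rate $\nu$. In each case the exponent improves, from $N^{1/2}$ to $N^{3/4}$ and from $\nu^{1/2}$ to $\nu$, and we prove matching upper bounds. The optimal sequences use two time scales. The coarse positions of the pulses flatten the spectrum, so that no low harmonic dominates. Much finer displacements then make the pulses add in phase at one very high harmonic.

Section~\ref{sec:model} sets up the model and gives $c$ for an arbitrary sequence. Sections~\ref{sec:N} and~\ref{sec:rate} present the two optimizations, and Sec.~\ref{sec:con} concludes. The proofs are in the Appendices.

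\section{Collective modes under an arbitrary pulse sequence}
\label{sec:model}

We consider a homogeneous condensate of density $n$ with no Zeeman terms. We set $\hbar$, the atomic mass, and $|c_2|n$ to one, and write $\chi=c_0/|c_2|\ge0$. The spinor $\Phi$, divided by $\sqrt n$, obeys
\begin{equation}
i\dot\Phi=\Big[-\tfrac12\nabla^2+\chi|\Phi|^2
+g(t)\sum_\alpha(\Phi^\dagger\mathsf F_\alpha\Phi)\mathsf F_\alpha\Big]\Phi ,
\end{equation}
where $\mathsf F_\alpha$ are the spin-1 matrices and $g(t)=f(t/T)$.

A \emph{sequence} is a function $f=\pm1$ of period one and mean zero. Its pulses are its sign changes, counted around the whole cycle. The five-pulse sequences of Ref.~\cite{Ning} thus have $N=6$, including the reversal that starts the next cycle. With pulses at $x_1,\dots,x_N$, the Fourier coefficients satisfy, for $m\ge1$,
\begin{equation}
|f_m|=\frac1{\pi m}\Big|\sum_{j=1}^N(-1)^je^{-2\pi imx_j}\Big|\le\frac N{\pi m}.
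\label{eq:fm}
\end{equation}

Let $\mu$ be the length of the mean spin and $\kappa=\sqrt{1-\mu^2}$. Up to a rotation and a phase, the initial spinor is $\zeta=(\sqrt{1+\mu},0,\sqrt{1-\mu})/\sqrt2$. The uniform solution is exactly $e^{-i\chi t-i\mu S(t)\mathsf F_z}\zeta$, with $S(t)=\int_0^tg$. In the frame that follows this unitary motion, a perturbation of kinetic energy $\varepsilon=k^2/2$ satisfies
\begin{align*}
i\dot\delta={}&\varepsilon\delta+\chi(\zeta^\dagger\delta+{\rm c.c.})\zeta\\
&+g\sum_\alpha(\zeta^\dagger\mathsf F_\alpha\delta+{\rm c.c.})\mathsf F_\alpha\zeta .
\end{align*}
The middle component decouples from the other two. Both blocks have the Bogoliubov form
\begin{equation}
i\dot u=(\varepsilon+H)u+Pv,\quad -i\dot v=(\varepsilon+H)v+Pu,
\label{eq:bog}
\end{equation}
with
\begin{align}
\text{transverse:}\quad&H=g,\quad P=\kappa g,\label{eq:perp}\\
\text{longitudinal:}\quad&H=P=\chi\, ee^T+g\,ww^T.\label{eq:par}
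\end{align}
Here $e=(1,0)^T$ and $w=(\mu,\kappa)^T$ represent $\zeta$ and $\mathsf F_z\zeta$. A scalar condensate is described by Eq.~(\ref{eq:perp}) with $\kappa=1$, so our results cover it too.

Let $\gamma(\varepsilon)$ be the largest Floquet growth rate of the two blocks. Its maximum over $\varepsilon\ge0$ is denoted by $F_-$ and is attained at $\varepsilon_-=k_-^2/2$.

Appendix~\ref{app:law} shows that every unstable mode lies within $2(\chi+1)$ of a resonance $\varepsilon=\pi m/T$. For small $T$, the largest growth rate near the $m$th resonance is
\begin{equation}
\Gamma(|f_m|)+O(T^{1/4}),
\label{eq:band}
\end{equation}
uniformly in $m$ and $f$. The function $\Gamma$ depends only on $\mu$ and $\chi$, is strictly increasing, and satisfies $a/2\le\Gamma(a)\le a$. Let $A(f)=\max_m|f_m|$ be attained at $m_*\ge1$. For a fixed sequence and $T\to0$, we then have
\begin{equation}
k_-T^{1/2}\to c=\sqrt{2\pi m_*},\qquad F_-\to\Gamma(A).
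\label{eq:law}
\end{equation}
If several harmonics tie, every limit point of $k_-T^{1/2}$ comes from one of them. The bounds below hold however ties are resolved.

\section{Results for a given number of pulses}
\label{sec:N}

Among all sequences with at most $N$ pulses, let $c_N$ be the largest $c$ and $a_N$ the infimum of $A$. We prove the following statements in Appendices~\ref{app:N} and~\ref{app:std}. They hold for every initial spin state.

(i) The smallest growth rate is $\Gamma(a_N)$, where
\begin{equation}
\frac1{4N\ln2}\le a_N^2\le\frac{1+o(1)}{2N}.
\label{eq:aN}
\end{equation}

(ii) The two optimization problems are asymptotically equivalent:
\begin{equation}
c_N^2=[1+o(1)]\,\frac{2N}{a_N}.
\label{eq:dual}
\end{equation}
Moreover, one sequence has both $c=[1-o(1)]c_N$ and $A=[1+o(1)]a_N$.

(iii) The optimal constant satisfies
\begin{equation}
[2^{3/4}-o(1)]N^{3/4}\le c_N\le2(\ln2)^{1/4}N^{3/4}.
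\label{eq:main}
\end{equation}
The prefactors are $1.681\ldots$ and $1.824\ldots$, and the upper bound holds for every $N$.

(iv) PDD, CDD, and UDD all have $c=O(N^{1/2})$. For PDD, $A=2/\pi$. For CDD, $A$ is at least a constant times $N^{-0.21}$. For UDD, $A$ is of order $N^{-1/3}$. All three therefore miss both optima by a power of $N$. At large $N$, UDD has a smaller growth rate than CDD, which reverses their order at five pulses.

\begin{table}
\caption{\label{tab}Sequences with five interior pulses ($N=6$), evaluated from Eq.~(\ref{eq:fm}). Larger $c$ and smaller $A$ are better.}
\begin{ruledtabular}
\begin{tabular}{lcc}
sequence & $c^2/2\pi$ & $A$\\
\colrule
UDD$_5$ & 2 & 0.530\\
PDD$_3$ & 3 & 0.637\\
CDD$_3$ & 3 & 0.512\\
Eq.~(\ref{eq:five}) & 5 & 0.380\\
\end{tabular}
\end{ruledtabular}
\end{table}

The improvement is already present in short sequences. Take the delays
\begin{equation}
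(5,14,5,5,14,5)\,T/48 .
\label{eq:five}
\end{equation}
The even harmonics vanish, and the odd ones are $|f_m|=2|1-2\cos(5\pi m/24)|/(\pi m)$. For $m=1,3,5$ these are $0.3735$, $0.3746$, and $0.3798$. All later ones are at most $6/(7\pi)<0.28$. Hence $m_*=5$, compared with $3$ for CDD$_3$, and $A$ is about a quarter smaller (Table~\ref{tab}). By Eq.~(\ref{eq:main}), no sequence with $N=6$ exceeds $m_*=7$.

The first three rows explain the values $2.013$, $3.027$, and $3.027$ fitted for a scalar condensate in Ref.~\cite{Ning}. The spin-1 fits there have the same ratios but are about half as large. We do not reproduce that common factor, since Eq.~(\ref{eq:law}) gives the same $c$ for both systems.

The exponent $3/4$ requires fine timing. If the pulses lie on a grid of $L$ points per period, then $|mf_m|$ is even and $L$-periodic in $m$, so $m_*\le L/2$. A resolution of order $TN^{-3/2}$ is therefore necessary. Short delays are not needed: the lower bound in Eq.~(\ref{eq:main}) is attained with all delays at least $[1-o(1)]T/(2N)$.

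\section{Results for a given pulse rate}
\label{sec:rate}

In an experiment the natural constraint is the mean pulse rate, $N/T\le\nu$. Running a fixed sequence faster gives $k_-\propto\nu^{1/2}$, while $F_-$ tends to a positive constant. Equation~(\ref{eq:main}) suggests using long cycles instead. The limit $T\to0$ then no longer applies, and the full Floquet problem must be treated.

Fix $\chi$ and $\mu<1$. Appendix~\ref{app:rate} shows that there are constants $C_1,\dots,C_4>0$ with the following property for all large $\nu$. Every sequence, with any period such that $N/T\le\nu$, has
\begin{equation}
k_-\le C_1\nu,\qquad F_-\ge C_2/\nu .
\label{eq:limit}
\end{equation}
Conversely, there are a sequence and a period with $N/T\le\nu$ for which
\begin{equation}
k_-\ge C_3\nu,\qquad F_-\le C_4/\nu .
\label{eq:attain}
\end{equation}
The optimal wave vector is thus linear in the pulse rate. As in Sec.~\ref{sec:N}, it is reached together with the optimal order of the growth rate.

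\section{Conclusion}
\label{sec:con}

The most unstable mode of a decoupled spin-1 condensate can be moved to $k_-$ of order $N^{3/4}T^{-1/2}$ with $N$ pulses in a short period, and of order $\nu$ at pulse rate $\nu$. Neither exponent can be improved. These results concern the linear stability of a uniform gas under ideal pulses. The long optimal sequences come from randomized constructions, and the exact prefactor in Eq.~(\ref{eq:main}), located here to within $9\%$, remains open.

\appendix

\section{Derivation of Eq.~(\ref{eq:band})}
\label{app:law}

Put $B=\chi+1$, so that $\|H\|,\|P\|\le B$. An unstable Floquet solution has the form $(u,v)=e^{-i\lambda t}(u_0,v_0)$, with $u_0,v_0$ periodic and ${\rm Im}\,\lambda>0$. Conservation of $|u|^2-|v|^2$ forces $|u_0|=|v_0|$. Taking $L^2$ norms in Eq.~(\ref{eq:bog}) shows that both $\lambda-\varepsilon$ and $\lambda+\varepsilon$ lie within $2B$ of $2\pi\mathbb Z/T$. Hence $\varepsilon=\pi m/T+d$ with $|d|\le2B$.

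Remove the phases $e^{\mp i\pi mt/T}$ from $u$ and $v$. The remaining generator is $T$-periodic and bounded uniformly in $m$ and $f$. Its propagator over one period is $1+T\bar G+O(T^2)$, where $\bar G$ is its time average. Eigenvalues of bounded matrices of size at most four are H\"older continuous with exponent $1/4$. The growth rate is therefore that of $\bar G$, up to $O(T^{1/4})$.

For $m=0$, $\bar G$ describes a stable gas with $c_2=0$. For $m\ge1$, put $a=|f_m|$. The transverse frequencies satisfy $\lambda^2=d^2-\kappa^2a^2$. Eliminating the amplitudes shows that the nonreal longitudinal frequencies are the roots of
\[
a^2W(d-\lambda)W(d+\lambda)=1,\quad
W(z)=\frac{\mu^2}{z+\chi}+\frac{\kappa^2}{z}.
\]
Let $\rho(y)=\max_x|W(x+iy)|$ for $y>0$. It is continuous, and strictly decreasing by the maximum principle. Also $1/(2y)\le\rho(y)\le1/y$, where the lower bound follows from ${\rm Im}\,W$ at $x=0$ or $x=-\chi$.

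A root with ${\rm Im}\,\lambda=y$ requires $a\rho(y)\ge1$. When $a\rho(y)=1$, the value $\lambda=iy$ is a root if $d$ is the maximizing $x$. This $d$ has $|d|\le2B$, since otherwise the averaged Hamiltonian would be definite. Equation~(\ref{eq:band}) follows, with $\Gamma(0)=0$ and
\[
\Gamma(a)=\max\{\kappa a,\rho^{-1}(1/a)\}.
\]

\section{Derivation of Eqs.~(\ref{eq:aN})--(\ref{eq:main})}
\label{app:N}

\subsection{Bounds on $a_N$}

Let $\beta(x)=1/2-x$ on $(0,1)$, extended periodically, and put $\lambda_m=(\pi m/2N)\cot(\pi m/2N)$. Favard's classical approximation~\cite{DL} states that
\[
\int_0^1\Big|\beta(x)-\sum_{0<|m|<N}\frac{\lambda_me^{2\pi imx}}{2\pi im}\Big|dx=\frac1{4N}.
\]
We have $f=\beta*df$, and $df$ has total variation at most $2N$. Thus $f$ is within $1/2$ of $\sum\lambda_mf_me^{2\pi imx}$ in $L^1$. Integrating the difference against $f$ gives
\[
\frac12\le\sum_{0<|m|<N}\lambda_m|f_m|^2\le2A^2N\ln2 .
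\]
The last step uses that $x\cot x$ decreases and that $\int_0^{\pi/2}x\cot x\,dx=(\pi/2)\ln2$. This is the lower bound in Eq.~(\ref{eq:aN}). Equation~(\ref{eq:fm}) at $m=m_*$ gives
\begin{equation}
c^2\le2N/A\le2N/a_N,
\label{eq:easy}
\end{equation}
and hence the upper bound in Eq.~(\ref{eq:main}).

For the other side we use Legendre sequences, whose flat spectrum is classical~\cite{Schroeder}. Take a prime $p\le2N-3$ with $p/2N\to1$. On $p$ equal cells, assign the Legendre symbol $(j/p)$ to cell $j\ne0$ and $+1$ to cell $0$. Gauss sums have modulus $\sqrt p$, so all Fourier coefficients are at most $(\sqrt p+1)/p$. The identity $\sum_j(j(j+1)/p)=-1$ shows that there are between $(p-1)/2$ and $(p+3)/2$ sign changes.

The mean is $1/p$. Any mean $h_0$ can be removed by shortening intervals of the majority sign by a total of $|h_0|/2$. This \emph{balancing} adds no pulses and changes each Fourier coefficient by at most $|h_0|$. Equation~(\ref{eq:aN}) follows.

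\subsection{Construction of the optimal sequences}

Fix $R>1$ and $0<\eta<1$. We construct a sequence with at most $N$ pulses and an integer $M=[1+o(1)]N/(\pi Ra_N)$ such that
\begin{equation}
\begin{aligned}
|f_M|&=[R+o(1)]a_N,\\
|f_m|&\le[1+o(1)]a_N\quad\text{for }1\le m\le(1-\eta)M .
\end{aligned}
\label{eq:lock}
\end{equation}
Then $m_*>(1-\eta)M$, and Eq.~(\ref{eq:fm}) gives $A\le[R+o(1)]a_N/(1-\eta)$. Letting $R\to1$ and $\eta\to0$ slowly, and using Eq.~(\ref{eq:easy}), proves statement (ii) and the rest of (iii).

Start from a sequence $f$ with $A(f)=[1+o(1)]a_N$. Errors $o(N^{-1/2})$ are negligible by Eq.~(\ref{eq:aN}). Let $L$ be an even integer with $L/N^{4/3}\to1$, and put $\Delta=\sqrt{N\ln N}/L$, which is negligible.

\emph{Step 1: move the pulses to a grid.} Let $\xi_j$, $j\in\mathbb Z_L$, be independent and uniform on $[0,1]$, and set
\[
b_j=f\Big(\frac{j+\xi_j+\xi_{j+1}}L\Big),\quad
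\hat b_m=\frac1L\sum_jb_je^{-2\pi imj/L}.
\]
The sampling points are in cyclic order, so $b$ has $N'\le N$ sign changes. With ${\rm sinc}\,x=\sin x/x$,
\[
|\mathbb E\hat b_m|\le\sum_{l\equiv m\ ({\rm mod}\ L)}|f_l|\,{\rm sinc}^2(\pi l/L)\le A(f),
\]
because the weights sum to one. Also $\mathbb E\hat b_0=0$.

At most $3N$ of the $b_j$ are random. Those with even $j$ are independent, and so are those with odd $j$. Hoeffding's inequality and a union bound give a realization with $\hat b_m-\mathbb E\hat b_m=O(\Delta)$ for all $m$. We fix it.

\emph{Step 2: use up the remaining pulses.} Call an even $j$ free if $b_{j-1}=b_j=b_{j+1}$. At most $N$ even indices are not free. Reverse each free $b_j$ independently with probability $q$, which adds two pulses per reversal. Choose $q=O(N/L)$ so that the expected number added is $\max(N-N'-N^{2/3},0)$. The expected change in $\hat b_m$ is
\[
-q(\hat b_m+\hat b_{m+L/2})+O(qN/L)=O(N^{-2/3}).
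\]
By Bernstein's inequality, there is a realization in which all fluctuations are $O(\Delta)$ and the pulse number $N''$ lies in $[N-2N^{2/3},N]$. The resulting step function $h$ has its pulses in $\mathbb Z/L$, has negligible mean, and satisfies $|h_m|\le[1+o(1)]a_N$ for all $m$.

\emph{Step 3: align the pulses at one harmonic.} Let $M=KL$, where $K$ is the integer nearest to $N/(\pi Ra_NL)$. Thus $K$ is of order $N^{1/6}$. Put $J=\lfloor K/4\rfloor$. Displace each pulse by $j/M$, with $j$ uniform in $\{-J,\dots,J\}$. Displace each downward pulse by a further $\pm1/(2M)$, with equal probabilities. All choices are independent. The displacements are below $1/(2L)$, so the order of the pulses is kept. Call the result $h'$.

Upward pulses now lie in $\mathbb Z/M$ and downward pulses in $(\mathbb Z+\frac12)/M$. All terms of Eq.~(\ref{eq:fm}) are in phase at $m=M$, and
\[
|h'_M|=N''/(\pi M)=[R+o(1)]a_N .
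\]
For $x=m/M\in(0,1-\eta]$ we have
\[
\mathbb Eh'_m=\frac{\sin[(2J+1)\pi x]}{(2J+1)\sin\pi x}
\Big[h_m+\frac{1-\cos\pi x}{i\pi m}D_m\Big],
\]
where $D_m$ is the sum of $e^{-2\pi imx_j}$ over the downward pulses of $h$. Since $|D_m|\le N/2$,
\[
|\mathbb Eh'_m|\le|h_m|+\frac{N\tan(\pi x/2)}{2\pi xM(2J+1)} .
\]
The last term is $O(a_N/K)$, which is negligible. Also $\mathbb Eh'_0=h_0$.

Each displacement contributes an independent term of size at most $1/L$ to $h'_m$. By Hoeffding's inequality, some realization has $h'_m-\mathbb Eh'_m=O(\Delta)$ for all $0\le m\le M$. Balancing it gives Eq.~(\ref{eq:lock}).

To reach only the lower bound in Eq.~(\ref{eq:main}), apply Step 3 directly to the Legendre sequence, with $L=p\lfloor N^{1/3}\rfloor$ and with $(2N)^{-1/2}$ in place of $a_N$. If the balancing is shared equally among the intervals, every delay stays above $[1-o(1)]/p$.

\section{The three standard sequences}
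\label{app:std}

For PDD, $m_*=N/2$ and $A=2/\pi$.

CDD at level $l$ is the Thue--Morse word on $L=2^l$ cells, with $L/2\le N\le L$. Hence $m_*\le L/2\le N$. Moreover, $|f_m|=L^{-1}|Q(e^{2\pi im/L})\,{\rm sinc}(\pi m/L)|$, where $Q(z)=\prod_{j<l}(1-z^{2^j})$. At $z=e^{2\pi i/3}$ we have $|Q|=3^{l/2}\ge L^{0.792}$. Interpolation at the $L$th roots of unity has norm $O(\ln L)$. So $|Q|$ is at least a constant times $L^{0.79}$ at one of these roots, which we may take with $m\le L/2$. This gives the bound on $A$.

UDD with $s-1$ interior pulses has $x_j=\sin^2(\pi j/2s)$, and $N$ equals $s$ or $s-1$. Equation~(\ref{eq:fm}) and the Jacobi--Anger expansion give
\begin{align*}
|f_m|&=\frac1{2\pi m}\Big|\sum_{j=0}^{2s-1}(-1)^je^{i\pi m\cos(\pi j/s)}\Big|\\
&=\frac{2s}{\pi m}\Big|\sum_{l=1,3,\dots}i^{ls}J_{ls}(\pi m)\Big| .
\end{align*}
By the standard Bessel asymptotics, this is exponentially small for $m\le s/2\pi$ and of order $s^{-1/3}$ at the integer nearest to $s/\pi$.

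For $m>s/2\pi$, split the first sum into dyadic blocks at distance $D$ from $j=s/2$ or $3s/2$. On a block, the second derivative of the phase is of order $\omega=mD/s^3$. Van der Corput's second-derivative test bounds its sum by $O(D\omega^{1/2}+\omega^{-1/2})$. Estimating $D<sm^{-1/3}$ trivially, we get $|f_m|=O(m^{-1/2}+sm^{-4/3})$. Hence $A$ is of order $N^{-1/3}$ and $m_*=O(N)$.

\section{Derivation of Eqs.~(\ref{eq:limit}) and~(\ref{eq:attain})}
\label{app:rate}

Below, $C$ denotes constants depending at most on $\chi$ and $\mu$. Between pulses the Bogoliubov energy is conserved, and it lies between $(\varepsilon\pm2B)(|u|^2+|v|^2)$. A pulse multiplies it by at most $(\varepsilon+2B)/(\varepsilon-2B)$. Therefore
\begin{equation}
\gamma(\varepsilon)\le C\nu/\varepsilon\qquad(\varepsilon\ge4B).
\label{eq:high}
\end{equation}
It thus suffices to prove the bound on $F_-$ in Eq.~(\ref{eq:limit}) and the bound on $k_-$ in Eq.~(\ref{eq:attain}).

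\subsection{Lower bound on $F_-$}

We apply the trace-formula method of inverse scattering~\cite{FT} to the transverse block. The trace formula includes the unphysical range $\varepsilon<0$, so we must show that about half of its weight lies at $\varepsilon>0$.

Let $t$ be a multiple of $T$. Solve Eq.~(\ref{eq:bog}) with $u(0)=1$, $v(0)=0$, and $\varepsilon$ replaced by $z$, where $y={\rm Im}\,z\ge0$. Then $|u|^2-|v|^2$ is nondecreasing. So $r=v/u$ has $|r|<1$, and
\[
\dot r=2izr+ig(\kappa+2r+\kappa r^2).
\]
The function $\Psi(z)=-i\kappa\int_0^tgr$ is bounded and analytic in the upper half plane. On the real axis, $2\,{\rm Re}\,\Psi=\Lambda(\varepsilon)\equiv\ln|u(t)|^2\ge0$.

The equation for $r$ gives $|r|\le2/y$. Inserting this bound once more yields
\begin{equation}
\Psi(iy)=\kappa^2\!\int_0^t\!ds\!\int_0^s\!ds'g(s)g(s')e^{-2y(s-s')}+O(t/y^2).
\label{eq:psi}
\end{equation}
The double integral is real. Integration by parts shows that it equals $t/2y+O(\nu t/y^2)$. The Poisson formula at $y\to\infty$ now gives $\int_{\mathbb R}\Lambda=\pi\kappa^2t$, and hence
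\[
\Psi(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{\Lambda(\varepsilon)\,d\varepsilon}{\varepsilon-z}.
\]
Take the real part of Eq.~(\ref{eq:psi}), and integrate its imaginary part over $y>Y$. This gives
\begin{align}
\int_{|\varepsilon|>y}\Lambda\le2\int_{\mathbb R}\frac{\varepsilon^2\Lambda}{\varepsilon^2+y^2}&\le\frac{C\nu t}y,\label{eq:tail}\\
\Big|\int_{\mathbb R}\Lambda\arctan(\varepsilon/Y)\Big|&\le\frac{Ct}Y.\label{eq:sym}
\end{align}
At $z=0$, $r$ is a function of $S$ alone. Since $S(t)=0$, we get $\Psi(0)=0$. It follows that $\Lambda=O(\varepsilon^2)$ near zero and $\int_{\mathbb R}\Lambda/\varepsilon=0$.

We may assume $F_-\le1/\nu$. We bound $\int_0^\infty\Lambda/\varepsilon$ as $t\to\infty$, with the sequence fixed, using three estimates.

First, at $\varepsilon=0$ the propagator and its inverse have norm at most $1+2T$, and the propagator equals the identity at time $t$. Duhamel's formula gives $\Lambda\le4(\varepsilon/\varepsilon_0)^2$ for $0\le\varepsilon\le\varepsilon_0=1/[t(1+2T)^2]$.

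Second, for $0<\varepsilon\le1$ the form $\mathcal Q=(1+\kappa)|u+v|^2+(1-\kappa+\varepsilon)|u-v|^2$ obeys $|\dot{\mathcal Q}|\le8\varepsilon|u+v||u-v|\le4\sqrt\varepsilon\,\mathcal Q$. Thus $\Lambda\le4\sqrt\varepsilon\,t+\ln(C/\varepsilon)$.

Third, the one-period propagator has norm at most $e^T$. Its triangular form gives $\Lambda\le2F_-t+O(\ln t)$, uniformly for $\varepsilon\ge0$.

Use these on $[0,\varepsilon_0]$, $[\varepsilon_0,\nu^{-2}]$, and $[\nu^{-2},\nu]$, respectively, and use $\int\Lambda\le\pi t$ beyond $\nu$. For large $t$,
\[
\int_{\mathbb R}\frac\Lambda{|\varepsilon|}=2\int_0^\infty\frac\Lambda\varepsilon\le\frac{Ct\ln\nu}\nu .
\]
Now $|\arctan(\varepsilon/Y)-\frac\pi2{\rm sgn}\,\varepsilon|\le Y/|\varepsilon|$. Equation~(\ref{eq:sym}) with $Y=\sqrt\nu$ therefore gives
\[
\int_0^\infty\Lambda=\frac\pi2\kappa^2t+O(t\nu^{-1/2}\ln\nu).
\]
By Eq.~(\ref{eq:tail}), $\int_0^{C\nu}\Lambda\ge\kappa^2t$ for a suitable $C$ and all large $\nu$. The third estimate then gives $2C\nu F_-\ge\kappa^2$, as required.

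\subsection{A sequence with $k_-$ of order $\nu$}

Random signs, as in random decoupling~\cite{VK}, keep the growth rate small at all low energies. We add narrow reversals whose average is a weak and very fast square wave.

Let $\tau=4/\nu$, $K=\lfloor1/(R\tau)\rfloor$, and $\varepsilon_*=\pi K/\tau$. The constant $R$ is fixed at the end, and $\nu$ is large compared with it. Constants $C$ do not depend on $R$. Divide $[0,t]$ into slots of length $\tau$, and each slot into $2K$ equal cells. The wave $q(s)={\rm sgn}\sin(2\varepsilon_*s)$ is constant on each cell.

In each slot, independently, choose a uniform sign $\sigma$. Set $g=\sigma$ except on one cell, where $g=-\sigma$. Choose this cell uniformly among the $K$ cells with $q=-\sigma$. There are at most three pulses per slot, and
\[
\mathbb Eg(s)=q(s)/K .
\]

\emph{Modes with $0<\varepsilon\le\varepsilon_*/2$.} In the longitudinal block, multiply the first components of $u\pm v$ by $(E/\varepsilon)^{\pm1/2}$, where $E=\sqrt{\varepsilon(\varepsilon+2\chi)}$. The static part becomes ${\rm diag}(E,\varepsilon)$, and $w$ becomes $(\mu\sqrt{\varepsilon/E},\kappa)^T$, of norm at most one. We measure the propagator $U(\varepsilon)$ of either block in this basis.

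In the interaction picture, a slot has propagator $V=1+X+O(\tau^2)$, where $X=O(\tau)$ is linear in $g$. The entries of $\mathbb EX$ are bounded multiples of $K^{-1}\int qe^{i\omega s}ds$ with $|\omega|\le2E\le3\varepsilon_*/2$. The Fourier series of $q$ shows that these integrals are $O(1/\varepsilon_*)$. Hence $\mathbb EX=O(\tau^2)$ and $\mathbb EV^\dagger V\le1+C\tau^2$. By independence, $\mathbb E\|U\|^2\le Ce^{C\tau t}$, and the same holds for any run of consecutive slots.

The $\varepsilon$-derivative of the generator has a bound that is integrable on $[0,\varepsilon_*/2]$, because $E$ and $\sqrt{\varepsilon/E}$ are monotone. Differentiate the product of slot propagators, use independence, and integrate over $\varepsilon$. This gives
\[
\mathbb E\sup_{0<\varepsilon\le\varepsilon_*/2}\|U(\varepsilon)\|\le C_\nu(1+t)e^{C\tau t},
\]
with $C_\nu$ independent of $t$.

\emph{The transverse mode at $\varepsilon_*$.} Since $e^{2i\varepsilon_*\tau}=1$, the matrices $V$ are identically distributed. Here $\mathbb EX$ is Hermitian, with eigenvalues $\pm\Gamma_0\tau$ and $\Gamma_0=2\kappa/(\pi K)$. So $\mathbb EV$ has an eigenvalue of modulus at least $1+\Gamma_0\tau-C\tau^2$, while $\mathbb EV^\dagger V\le1+2\Gamma_0\tau+C\tau^2$. It follows that
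\[
\mathbb E\|U\|\ge e^{(\Gamma_0-C\tau)t},\qquad
\mathbb E\|U\|^2\le2e^{(2\Gamma_0+C\tau)t}.
\]
By the Paley--Zygmund inequality,
\begin{equation}
\|U(\varepsilon_*)\|\ge\tfrac12e^{(\Gamma_0-C\tau)t}
\label{eq:pz}
\end{equation}
with probability at least $e^{-3C\tau t}/8$.

\emph{Choice of a realization.} Markov's and Hoeffding's inequalities show that the bounds
\[
\sup_{0<\varepsilon\le\varepsilon_*/2}\|U(\varepsilon)\|\le e^{C'\tau t},\qquad|S(t)|\le C'\tau t
\]
fail with probabilities at most $C_\nu(1+t)e^{(C-C')\tau t}$ and $2e^{-C'^2\tau t/2}$. Choose $C'$ large compared with $C$, and then $t$ large. Some realization then satisfies both bounds and Eq.~(\ref{eq:pz}).

\emph{Closing the cycle.} Append an interval of constant sign and length $|S(t)|$ to make the mean zero. This changes the norms by factors between $e^{\pm2C'\tau t}$.

Then append two intervals of opposite sign and equal length $\ell\le\pi/\varepsilon_*$. At $\varepsilon_*$ their propagator is ${\rm diag}(e^{-2i\varepsilon_*\ell},e^{2i\varepsilon_*\ell})+O(\ell)$. Let $u$ be the upper diagonal entry of the propagator $U$ preceding them, so that $|u|\ge\|U\|/2$. The total trace is $2\,{\rm Re}(ue^{-2i\varepsilon_*\ell})+O(\ell|u|)$. We choose $\ell$ to make it at least $|u|$, so the spectral radius is at least $\|U\|/4$.

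The resulting cycle has $t\le T\le2t$ and $N/T\le\nu$. For large $t$ it satisfies
\begin{align*}
\gamma(\varepsilon)&\le C''\tau\qquad(0\le\varepsilon\le\varepsilon_*/2),\\
\gamma(\varepsilon_*)&\ge\Gamma_0/2-C''\tau\ge(\kappa R/\pi-C'')\tau,
\end{align*}
with $C''$ independent of $R$. Fix $R>2\pi C''/\kappa$. Every maximizer of $\gamma$ then exceeds $\varepsilon_*/2$, which is of order $\nu^2$. This proves Eq.~(\ref{eq:attain}).

\end{document}
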